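\documentclass[12pt]{amsart}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\F_q}
\newcommand{\Fb}{\overline{\F}_q}
\newcommand{\xyx}{X \times_Y X}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Exceptional covers and pairs of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Guralnick, Tucker and Zieve
  that a separable cover of curves $f\colon X\lra Y$ over a large
  finite field $\Fq$ is exceptional, and hence bijective on rational
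  points, once it is injective or surjective on them.  Both cases follow
  from counting points on one component of $\xyx$, and no form of the
  Chebotarev density theorem is needed.  For surjective covers of degree
  $n$, the proof also relaxes the hypothesis $\sqrt q>n!(3g_X+3n)$ to
  $\sqrt q>2n^2+6(n-1)g_X$, where $g_X$ is the genus of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite separable morphism $f\colon X\lra Y$ of degree $n$ between
normal, geometrically integral varieties over $\Fq$.  One says that $f$
is \emph{exceptional} when no geometric component of $\xyx$, apart from
the diagonal, is defined over $\Fq$.  Lenstra proved that this condition
determines the behavior of $f$ on rational points
\cite[Thm.~1]{GTZ}:

\begin{thmintro}\label{bij}
An exceptional cover induces a bijection $X(\Fq)\to Y(\Fq)$.
\end{thmintro}

The main theorem of Guralnick, Tucker and Zieve \cite[Thm.~2]{GTZ} is an
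effective converse for curves.  We prove it in the following stronger
form.

\begin{thmintro}\label{main}
Let $X$ and $Y$ be smooth projective curves, and let $g_X$ be the genus
of $X$.  Assume one of the following:
\begin{enumerate}
\item $X(\Fq)\to Y(\Fq)$ is injective and $\sqrt q>2n^2+4ng_X$;
\item $X(\Fq)\to Y(\Fq)$ is surjective and $\sqrt q>2n^2+6(n-1)g_X$.
\end{enumerate}
Then $f$ is exceptional and $X(\Fq)\to Y(\Fq)$ is bijective.
\end{thmintro}

Part (1) is as in \cite{GTZ}, whereas part (2) appears there under the
hypothesis $\sqrt q>n!(3g_X+3n)$.  That hypothesis implies ours for
every $n\ge1$, since $2n^2\le 3n\cdot n!$ and $6(n-1)\le 3\cdot n!$.
The authors of \cite{GTZ} left open whether their factorial could be
replaced by a polynomial, and Theorem~\ref{main} shows that it can.

In \cite{GTZ} the two parts have separate proofs.  The injective case is
settled on the fiber product.  The surjective case is settled on the
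Galois closure, by means of a Chebotarev theorem proved with twisted
curves and a genus estimate proved with higher ramification groups.  Our
observation is that the fiber product suffices for both.  Let $E$ be the
number of ordered pairs of distinct points of $X(\Fq)$ with the same
image.  If $f$ is not exceptional, then a nondiagonal component of
$\xyx$ supplies about $q$ such pairs.  But $E=0$ if $f$ is injective,
and an elementary count gives
\[
E\le n\bigl(\#X(\Fq)-\#Y(\Fq)\bigr)
\]
if $f$ is surjective.  By the Weil bound, the right side is
$O(ng_X\sqrt q)$.  So neither case can occur for large $q$.

The use of the fiber product goes back to Davenport and Lewis \cite{DL},
who treated polynomials.  Our proof of (1) follows \cite[\S2]{GTZ},
except that we work on the normalization of the component.  This makes
their extensions of the Weil and Castelnuovo bounds to singular curves
unnecessary.  The count displayed above rests on the inequality
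$(N-1)(n-N)\ge0$ for $1\le N\le n$, which is the device behind the bound
of Cameron and Cohen \cite{CC} on the number of derangements in a
transitive group.  Guralnick and Wan \cite{GW} extended that bound to
cosets and applied it to covers of curves through the Chebotarev
theorem.  What is new here, as far as we know, is to apply the inequality
directly to the fibers of $X(\Fq)\to Y(\Fq)$, which bypasses the
monodromy group.

Section~\ref{geometry} constructs the auxiliary curve, and
Section~\ref{counting} deduces the exceptionality asserted in
Theorem~\ref{main}.  The bijectivity then comes from Theorem~\ref{bij}.
So that nothing from \cite{GTZ} is assumed, Section~\ref{galois} gives a
condensed version of Lenstra's proof of that theorem.
Section~\ref{further} records a quantitative form of (2).

From now on, a \emph{curve} is smooth, projective and geometrically
integral over $\Fq$, and morphisms are defined over $\Fq$.  For a curve
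$V$ we write $g_V$ for its genus and $N_V$ for $\#V(\Fq)$.  Except in
Section~\ref{galois}, $X$ and $Y$ are curves.

\section{Geometry}\label{geometry}

Besides the Riemann--Hurwitz formula, we use two classical facts about
curves.  The first is the Weil bound in its relative form: if there is a
nonconstant morphism of curves $V\lra W$, then
\begin{equation}\label{weil}
|N_V-N_W|\le 2(g_V-g_W)\sqrt q .
\end{equation}
For $W=\bP^1$ this is the usual bound \cite{We}.  It holds in general
because the Frobenius eigenvalues of $W$ occur among those of $V$; see
\cite{AP} or \cite[Prop.~3.1]{HP}.

The second is Castelnuovo's inequality \cite[Thm.~3.11.3]{St}: if
$u,v\colon C\lra X$ are nonconstant morphisms of curves, each of degree
at most $d$, and $(u,v)$ maps $C$ birationally onto its image in
$X\times X$, then
\begin{equation}\label{cast}
g_C\le (d-1)^2+2dg_X .
\end{equation}

Recall that $E$ counts the pairs $(P,Q)\in X(\Fq)^2$ with $P\ne Q$ and
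$f(P)=f(Q)$.

\begin{prop}\label{curve}
If $f$ is not exceptional, then $n\ge2$ and there is a curve $C$, with a
nonconstant morphism to $X$, such that
\[
g_C\le (n-2)^2+2(n-1)g_X
\quad\text{and}\quad
N_C\le E+(n-1)(2g_X+2n-2).
\]
\end{prop}

\begin{proof}
Let $D$ be a nondiagonal geometric component of $Z=\xyx$ defined over
$\Fq$.  Let $C$ be the normalization of $D$, and let $u,v\colon C\lra X$
be induced by the two projections.  Each projection $Z\lra X$ is a base
change of $f$, so it is finite and flat of degree $n$.  The diagonal
contributes $1$ to this degree.  Hence $u$ and $v$ are nonconstant of
degree at most $n-1$, and \eqref{cast} gives the bound on $g_C$.

Let $X^\circ\subseteq X$ be the open set where $f$ is \'etale.  The open
subscheme $X^\circ\times_Y X$ of $Z$ is \'etale over the second factor,
hence smooth.  Thus a point $(P,Q)$ of $D$ with $P\in X^\circ$ has
exactly one preimage in $C$ and lies on no other component of $Z$; in
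particular $P\ne Q$.  It follows that at most $E$ points of $C(\Fq)$ are
mapped by $u$ into $X^\circ$.  By Riemann--Hurwitz, the number of
geometric points of $X$ outside $X^\circ$ is at most
\[
2g_X-2-n(2g_Y-2)\le 2g_X+2n-2,
\]
and each of them has at most $n-1$ preimages under $u$.
\end{proof}

\section{Counting}\label{counting}

The following lemma takes the place of the Chebotarev theorem.

\begin{lem}\label{pairs}
We have $E\le n\bigl(N_X-\#f(X(\Fq))\bigr)$.
\end{lem}

\begin{proof}
For $y\in f(X(\Fq))$, let $N(y)$ be the number of rational preimages of
$y$.  Then $1\le N(y)\le n$, so
\[
E=\sum_y N(y)\bigl(N(y)-1\bigr)\le n\sum_y\bigl(N(y)-1\bigr)
 =n\bigl(N_X-\#f(X(\Fq))\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{exc}
Under either hypothesis of Theorem~\ref{main}, $f$ is exceptional.
\end{thm}

\begin{proof}
Suppose it is not, and take $C$ as in Proposition~\ref{curve}.  Either
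hypothesis gives $\sqrt q>n-1$.  Putting $r=2g_X+2n-2$, we therefore
have
\begin{equation}\label{upper}
N_C-E\le r\sqrt q
\end{equation}
and
\begin{equation}\label{genus}
2g_C+r\le 2n^2-6n+6+(4n-2)g_X\le 2n^2+(4n-2)g_X .
\end{equation}

In case (1) we have $E=0$, so $q+1-2g_C\sqrt q\le N_C\le r\sqrt q$.
Then $\sqrt q<2g_C+r\le 2n^2+4ng_X$, a contradiction.

In case (2), Lemma~\ref{pairs} gives $E\le n(N_X-N_Y)$.  Applying
\eqref{weil} to $C\lra X$, to $X\lra Y$ and to any nonconstant map
$Y\lra\bP^1$, we find
\begin{equation}\label{lower}
\begin{split}
N_C-n(N_X-N_Y)&=(N_C-N_X)-(n-1)(N_X-N_Y)+N_Y\\
&\ge q+1-2\bigl(g_C+(n-2)(g_X-g_Y)\bigr)\sqrt q\\
&> q-2\bigl(g_C+(n-2)g_X\bigr)\sqrt q .
\end{split}
\end{equation}
The left side is at most $N_C-E\le r\sqrt q$.  Hence, by \eqref{genus},
\[
\sqrt q<2g_C+r+2(n-2)g_X\le 2n^2+6(n-1)g_X,
\]
again a contradiction.
\end{proof}

\begin{rmk}
The relative form of \eqref{weil} serves only to improve a constant.
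The usual Weil bound and $g_Y\le g_X$ already give
$E\le 4ng_X\sqrt q$ for surjective $f$, and so prove (2) when
$\sqrt q>2n^2+8ng_X$.  The better constant is what lets us recover the
bound of \cite{GTZ} for $n=2$ and $n=3$ as well.
\end{rmk}

\section{Exceptionality}\label{galois}

It remains to prove Theorem~\ref{bij}, and here $X$ and $Y$ may be
normal varieties of any dimension.  The argument is Lenstra's
\cite[\S4]{GTZ}; it combines averaging over a coset, as in \cite{Co} and
\cite{FGS}, with the description of fibers by orbits from \cite{Wa}.
We begin with two standard lemmas, the second of which is in
\cite[V.2.2]{Bo}.

\begin{lem}\label{average}
Let a finite group act on a finite set $\cS$, let $J$ be a subgroup, and
let $\sigma$ be an element normalizing $J$.  The average number of fixed
points of the elements of $J\sigma$ is the number of $J$-orbits
preserved by $\sigma$.
\end{lem}

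\begin{proof}
A point $s$ is fixed by $\#J/\#(Js)$ elements of $J\sigma$ if
$\sigma s\in Js$, and by none otherwise.  Sum over $s\in\cS$ and divide
by $\#J$.
\end{proof}

\begin{lem}\label{conj}
Let $\Gamma$ be a finite group of automorphisms of a commutative ring
$R$ which is finitely generated over $R^\Gamma$.  If two homomorphisms
$\phi,\psi$ from $R$ to a field agree on $R^\Gamma$, then
$\psi=\phi\gamma$ for some $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_m$ generate $R$ over $R^\Gamma$.  The polynomial
$\prod_{\gamma}\bigl(T_0-\sum_i\gamma(x_i)T_i\bigr)$ has coefficients in
$R^\Gamma$, so it has the same image under $\phi$ and $\psi$.  By unique
factorization, there is a $\gamma$ with $\psi(x_i)=\phi\gamma(x_i)$ for
all $i$.
\end{proof}

Write $K=\Fq(Y)$ and $L=\Fq(X)$.  Let $\Omega$ be the Galois closure of
$L/K$, let $\ell$ be the algebraic closure of $\Fq$ in $\Omega$, and put
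\[
A=\Gal(\Omega/K),\qquad G=\Gal(\Omega/K\ell),\qquad H=\Gal(\Omega/L).
\]
The group $A$ acts on the set $\cS$ of the $n$ embeddings of $L$ in
$\Omega$ over $K$.  Since $X$ is geometrically integral,
$[L\ell:K\ell]=n$, so the normal subgroup $G$ is transitive on $\cS$.
The elements of $A$ which act on $\ell$ as the $q$-th power map form a
coset $\Phi$ of $G$.

\begin{lem}\label{one}
If $f$ is exceptional, then each element of $\Phi$ has exactly one fixed
point in $\cS$.
\end{lem}

\begin{proof}
By Lemma~\ref{average} with $J=G$, the average number of fixed points is
$1$.  So it is enough to show that no $\rho\in\Phi$ fixes two distinct
embeddings $s$ and $t$.  If it did, then $\rho$ would fix the compositum
$M=s(L)t(L)$ pointwise, which forces $M\cap\ell=\Fq$.  The surjection
$s\otimes t\colon L\otimes_K L\to M$ identifies $M$ with the function
field of an irreducible component of $\xyx$.  This component is
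geometrically irreducible because $\Fq$ is algebraically closed in $M$,
and it is not the diagonal because $s\ne t$.  This contradicts
exceptionality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bij}]
Let $y\in Y(\Fq)$, and choose an affine neighborhood $\Spec B$ of $y$.
Let $U$ and $R$ be the integral closures of $B$ in $L$ and $\Omega$;
both are finite over $B$.  We have $R^H=U$, and normality gives $R^A=B$
and $f^{-1}(\Spec B)=\Spec U$.  Regard $y$ as a homomorphism
$B\to\Fq$, and extend it to $\phi\colon R\to\Fb$.  Let $F$ be the $q$-th
power map on $\Fb$.  As $F\phi$ and $\phi$ agree on $B$,
Lemma~\ref{conj} gives $\sigma\in A$ with $\phi\sigma=F\phi$.  This
element normalizes the group $I=\{\tau\in A:\phi\tau=\phi\}$.  Every
$\rho\in I\sigma$ satisfies $\phi\rho=F\phi$, and $\phi$ is injective on
the subfield $\ell$ of $R$, so $I\sigma\subseteq\Phi$.

A point of $X(\Fb)$ over $y$ is a homomorphism $U\to\Fb$ extending $y$.
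Such a homomorphism extends to $R$, so by Lemma~\ref{conj} these points
are exactly the maps $\phi s$ with $s\in\cS$.  Moreover, $\phi s=\phi t$
on $U$ if and only if $t\in Is$.  One direction is clear.  For the
other, extend $s$ and $t$ to $a,b\in A$.  Lemma~\ref{conj} with
$\Gamma=H$ gives $\phi b=\phi ah$ for some $h\in H$, and then
$bh^{-1}a^{-1}$ lies in $I$ and takes $s$ to $t$.

Thus the geometric points over $y$ correspond to the $I$-orbits on
$\cS$.  Since $F\phi s=\phi\sigma s$, the rational ones correspond to
the orbits preserved by $\sigma$.  By Lemma~\ref{average}, their number
is the average number of fixed points of the elements of $I\sigma$.  By
Lemma~\ref{one}, this number is $1$.
\end{proof}

Theorems~\ref{bij} and~\ref{exc} together prove Theorem~\ref{main}.

\section{Further Directions}\label{further}

The computation in Section~\ref{counting} also measures how far a
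non-exceptional cover is from being surjective.  It gives the proportion
$1/n$ of Guralnick and Wan \cite{GW}, with an error term that is
polynomial in $n$ and $g_X$.

\begin{prop}
Let $f$ be a non-exceptional cover of curves, and let $m$ be the number
of points of $Y(\Fq)$ with no rational preimage.  Then
\[
nm>q-\bigl(2n^2+6(n-1)g_X\bigr)\sqrt q .
\]
\end{prop}

\begin{proof}
We may assume that the right side is nonnegative.  Then $\sqrt q>n-1$,
so \eqref{upper}, \eqref{genus} and \eqref{lower} all hold.
Lemma~\ref{pairs} reads $E\le n(N_X-N_Y)+nm$.  Hence the left side of
\eqref{lower} is at most $r\sqrt q+nm$, and \eqref{genus} gives the
result.
\end{proof}

It is noted in \cite{GTZ} that no surjective non-exceptional cover was
known with $\sqrt q>2n^2+4ng_X$.  Theorem~\ref{main} rules out such
covers when $n\le3$, and in general confines them to the range
$\sqrt q\le 2n^2+6(n-1)g_X$.  We have not determined whether the two
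parts of the theorem hold with the same bound $2n^2+4ng_X$.

\end{document}
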